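\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\uF}{\underline{\F}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Hbb}{H^{\bullet,\bullet}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
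\newcommand{\cD}{\mathcal D}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}

\title[Integral $RO(C_2)$-graded cohomology of Grassmannians]{Integral $RO(C_2)$-graded cohomology of equivariant Grassmannians and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Grassmannian or partial flag manifold $X$ of a real representation of $C_2$, we split $H\uZ\wedge X_+$ into explicit suspensions of $H\uZ$ and $H\underline{\Z/2}$. This gives the $RO(C_2)$-graded Bredon cohomology of $X$ with integer coefficients, and with coefficients in any cohomological Mackey functor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\R^{p,q}$ be the $p$-dimensional representation of $C_2$ containing $q$ sign representations, and let $S^{p,q}$ be its one-point compactification. Bredon cohomology groups $H^{p,q}$ are indexed by a \textbf{topological dimension} $p$ and a \textbf{weight} $q$. We are concerned with the cohomology of the Grassmannians $\Gr_k(\R^{n,b})$, and more generally of the flag manifolds
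\[
\Fl_\bd(\R^{n,b}),\qquad \bd=(d_1,\dots,d_r),\quad d_c\ge 1,\quad d_1+\dots+d_r=n,
\]
whose points are orthogonal decompositions into subspaces of dimensions $d_1,\dots,d_r$. Tensoring with the sign representation does not change these $C_2$-spaces, so we take $n\ge 2b$.

Most earlier work uses mod $2$ coefficients. Kronholm \cite{Kro} showed that the cohomology of a Grassmannian is then free over that of a point (see \cite{HM} for a corrected proof), and Dugger \cite{Dug} treated the Grassmannians of a complete universe. Hogle \cite{Hog1} located the generators for the families $\Gr_k(\R^{n,1})$ and $\Gr_2(\R^{n,2})$, and in \cite{Hog2} for several more small cases. With integer coefficients, the closest computations we know are those of Hazel \cite{Haz} for surfaces and of Guo, Morris, Waugh and Yang \cite{GMWY} for the infinite projective space.

Here we compute the integral cohomology for all $\bd$, $n$ and $b$. We prove a mod $2$ formula along the way, because the integral answer is expressed in terms of it.

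\subsection{Preliminaries}
Write $\F=\Z/2$, and let $\uZ$ and $\uF$ be the constant Mackey functors. Put $\M=\Hbb(\pt;\uZ)$ and $\M_2=\Hbb(\pt;\uF)$. The ring $\M_2$ contains $\F[\rho,\tau]$, with $\rho$ in bidegree $(1,1)$ and $\tau$ in bidegree $(0,1)$. All torsion in $\M$ has order $2$. Singular cohomology has $\F$ coefficients unless others are shown. The \textbf{series} of a bigraded vector space $M$ is $\sum\dim M^{p,q}\,x^py^q$.

Set $h_c=\lfloor d_c/2\rfloor$, $\bh=(h_1,\dots,h_r)$, $h=\sum h_c$ and $\ell=\lfloor (n-1)/2\rfloor$. We need one non-equivariant result. For Grassmannians its first part goes back to Ehresmann \cite{Ehr}. In general, see \cite[Theorem 1.3]{HMW} for the first part and \cite{He,HMW} for the second.

\begin{thm}\label{classical}
All torsion in $H^*(\Fl_\bd(\R^n);\Z)$ has order $2$, and
\[
\dim H^*(\Fl_\bd(\R^n);\Q)=2^{\lfloor n/2\rfloor-h}\,\frac{h!}{h_1!\cdots h_r!}.
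\]
\end{thm}

\subsection{Formulas}\label{formulas}
A \textbf{word of content} $\bd$ is a sequence $w=w_1\dots w_n$ in which each letter $c\in\{1,\dots,r\}$ occurs $d_c$ times. A \textbf{descent} is a position $i$ with $w_i>w_{i+1}$. Summing over words of the halved content $\bh$, let
\[
\cD=\sum_{w\text{ of content }\bh}\ \ \prod_{i\text{ a descent of }w}x^{4i}y^{2\min(i,b)},
\]
and put
\[
\cF=\cD\cdot\prod_{i=h+1}^{\ell}\bigl(1+x^{4i-1}y^{2\min(i,b)}\bigr)\cdot
\begin{cases}1+x^{n-1}y^b&n\text{ even and some }d_c\text{ odd},\\ 1&\text{otherwise.}\end{cases}
\]

For the second polynomial, define a sequence $z_1,z_2,\dots$ by
\[
z_j=1\ \text{ if $j$ is odd and $j<2b$},\qquad z_j=0\ \text{ otherwise.}
\]
Read letters modulo $r$, and let $[c,c')=\{c,c+1,\dots,c'-1\}$, which is empty when $c=c'$. For a word $w$ of content $\bd$, set $w_{n+1}=1$ and
\[
J_j=\begin{cases}
[w_{j+1},w_j)&j\ge 2b,\\
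[w_{j+1}+1,w_j)&j<2b\text{ even},\\
[w_j+1,w_{j+1})&j<2b\text{ odd}.
\end{cases}
\]
Let $p(w)$ count the pairs $i<j\le n$ with $w_i\in J_j$, and let $q(w)$ count those among them with $z_i\ne z_j$. Put $\cP=\sum_w x^{p(w)}y^{q(w)}$.

\begin{thm}\label{main}
Let $X=\Fl_\bd(\R^{n,b})$ with $n\ge 2b$. Then $\cT=(\cP-\cF)/(1+x)$ is a polynomial with nonnegative coefficients, and there is an equivalence of $H\uZ$-modules
\[
H\uZ\wedge X_+\ \simeq\ \bigvee_{p,q}\bigl(\Sigma^{p,q}H\uZ\bigr)^{\vee\cF_{p,q}}\ \vee\ \bigvee_{p,q}\bigl(\Sigma^{p,q}H\uF\bigr)^{\vee\cT_{p,q}},
\]
where $\cF_{p,q}$ and $\cT_{p,q}$ are the coefficients of $x^py^q$.
\end{thm}

\begin{cor}\label{maincor}
As an $\M$-module,
\[
\Hbb(X;\uZ)\cong\bigoplus_{p,q}(\Sigma^{p,q}\M)^{\oplus\cF_{p,q}}\oplus\bigoplus_{p,q}(\Sigma^{p+1,q}\M_2)^{\oplus\cT_{p,q}}.
\]
In particular all torsion has order $2$, in every bidegree. With coefficients in any $\uZ$-module, $X$ has the cohomology of the corresponding wedge of representation spheres and suspended mod $2$ Moore spectra. With $\uF$ coefficients it is free, with one generator in bidegree $(p(w),q(w))$ for each word $w$.
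\end{cor}

For Grassmannians the free summands can be read from Young diagrams.

\begin{cor}\label{hooks}
For $\Gr_k(\R^{n,b})$, each Young diagram $\nu$ in a $\lfloor\frac k2\rfloor$-by-$\lfloor\frac{n-k}2\rfloor$ box contributes a copy of $\M$ in bidegree
\[
\Bigl(4|\nu|,\ 2\sum_i\min(\eta_i,b)\Bigr),
\]
where the $\eta_i$ are the hook lengths of the diagonal boxes of $\nu$. If $k$ and $n-k$ are both odd, it contributes a second copy shifted by $(n-1,b)$. There are no other free summands.
\end{cor}

For example, the words of content $(2,2)$ with $b=2$ have these bidegrees:
\[
\begin{array}{c|cccccc}
w&2121&1221&2211&1212&2112&1122\\\hline
(p(w),q(w))&(0,0)&(1,1)&(2,1)&(2,2)&(3,2)&(4,2)
\end{array}
\]
This agrees with the mod $2$ answer in \cite{Hog1}. Here $\cF=1+x^4y^2$, so
\[
\Hbb(\Gr_2(\R^{4,2});\uZ)\cong\M\oplus\Sigma^{4,2}\M\oplus\Sigma^{2,1}\M_2\oplus\Sigma^{3,2}\M_2.
\]
For $\Gr_3(\R^{6,2})$, whose mod $2$ ranks appear in \cite{Hog2}, we get
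\[
\cF=(1+x^4y^2)(1+x^5y^2),\qquad \cT=xy+(x^2+2x^3)y^2+(2x^5+x^6)y^3+x^7y^4 .
\]

\subsection{Comment}
The theorem is not a formal consequence of Theorem \ref{classical} and the mod $2$ ranks. Ordinary cohomology is filtered by weight, and we must show that $\Sq^1$ is strict for this filtration. Section \ref{criterion} reduces the splitting to that statement. Sections \ref{vanishing} and \ref{bockstein} prove it by studying polynomials that vanish to high order on a slice of the cube $\{0,1\}^n$.

Viewing the cohomology of a fixed set as a filtered deformation of ordinary cohomology is an idea of Puppe \cite{Pup}. Lemma \ref{descent} is a variant of the descent basis of Garsia and Stanton \cite{GS}. The cyclic intervals in $\cP$ are close to those in the Haglund--Haiman--Loehr formula \cite{HHL}, and the rings involved resemble the two-column Garsia--Haiman modules of \cite{AG}; we use no results about either.

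Our results are additive, and we do not determine the full ring structure. Section \ref{burnside} shows that no splitting into pieces of bounded size exists with Burnside coefficients.

\section{Background on bifiltered spaces}

\begin{defn}
A \textbf{bifiltered space} is an $\F$-vector space $M$ with two filtrations. The \textbf{degree} filtration $0=D_{-1}\subseteq D_0\subseteq\cdots$ consists of finite-dimensional subspaces with union $M$. The \textbf{order} filtration $M=N^0\supseteq N^1\supseteq\cdots$ has intersection zero, and $N^f=M$ for $f<0$. Put
\[
M^{p,q}=D_p\cap N^{p-q},\qquad \cR M=\bigoplus_{p,q}M^{p,q}.
\]
The inclusions $\rho:M^{p,q}\to M^{p+1,q+1}$ and $\tau:M^{p,q}\to M^{p,q+1}$ make $\cR M$ an $\F[\rho,\tau]$-module. Let $\gr M=\cR M/(\rho,\tau)$. The image of an element in $\gr M$ is its \textbf{symbol}.
\end{defn}

Choose a basis of each $D_p/D_{p-1}$ compatible with the induced order filtration, and lift it without lowering orders. The result is an \textbf{adapted basis} of $M$: every $D_p$ and every $N^f$ is spanned by a subset of it. Hence $\cR M$ is free over $\F[\rho,\tau]$. By Nakayama's lemma, any homogeneous lifts of a basis of $\gr M$ form an adapted basis.

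The graded space $\overline M=\bigoplus D_p/D_{p-1}$ has a \textbf{weight filtration}, with $W_q\overline M$ the image of $\bigoplus_pM^{p,q}$. Its associated graded is $\gr M$.

Suppose $0\to K\to M\to C\to0$ is exact, and that $K$ and $C$ carry the induced and quotient filtrations. Then $0\to\cR K\to\cR M\to\cR C$ is exact. Call the sequence \textbf{strict} if the last map is onto. In that case it splits over $\F[\rho,\tau]$, so $0\to\gr K\to\gr M\to\gr C\to0$ is exact too. The following lemma is our tool for proving strictness.

\begin{lem}\label{cancel}
Suppose the sequence consists of bifiltered modules over a bifiltered ring $A$. Let $\Phi\in\cR A$ and $g\in\cR C$ be homogeneous, and assume that the symbol of $\Phi$ acts injectively on $\gr K$. If $\Phi g$ lifts to $\cR M$, then so does $g$.
\end{lem}

\begin{proof}
Say $g\in D_p\cap N^f$ and $\Phi\in D_{p_0}\cap N^{f_0}$. Lift $g$ to $g'\in D_pM$ and to $g''\in N^fM$, and put $k=g'-g''\in K$. Then $g$ lifts to $D_p\cap N^f$ exactly when $k\in D_pK+N^fK$. Likewise, the hypothesis says that $\Phi k\in D_{p+p_0}K+N^{f+f_0}K$.

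Expand $k$ in an adapted basis and discard the terms in $D_p+N^f$. Suppose some remain. Let $p'>p$ be their largest degree, and let $f'<f$ be the least order among those of degree $p'$. Modulo $D_{p'-1}$, we now have an element of $D_{p'}\cap N^{f'}$ with nonzero symbol. By injectivity, $\Phi k$ involves a basis element of degree $p'+p_0$ and order $f'+f_0$. This is a contradiction.
\end{proof}

\section{A splitting criterion}\label{criterion}

Let $X$ be a finite $C_2$-CW complex. Projection from $X\times EC_2$ gives comparison maps to Borel cohomology,
\[
H^{p,q}(X;\uF)\to H^p_{C_2}(X;\F),\qquad H^{p,q}(X;\uZ)\to H^p_{C_2}(X;\Z(q)),
\]
where $C_2$ acts on $\Z(q)$ by $(-1)^q$. The first sends $\tau$ to $1$ and $\rho$ to the generator of $H^*(BC_2)=\F[\rho]$.

\begin{lem}\label{borel}
Let $q\ge0$. A class in $H^p_{C_2}(X;\F)$ comes from $H^{p,q}(X;\uF)$ if and only if its restriction to $H^*(X^{C_2})[\rho]$ involves only powers $\rho^i$ with $i\le q$. A class in $H^p_{C_2}(X;\Z(q))$ comes from $H^{p,q}(X;\uZ)$ if and only if its reduction mod $2$ satisfies this condition.
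\end{lem}

\begin{proof}
The comparison maps are isomorphisms for the pair $(X,X^{C_2})$, which has only free cells. So a class lifts exactly when its restriction to $X^{C_2}$ does. On a trivial space, each theory is ordinary cohomology with coefficients in the cochain complex computing its value on a point. The complex for $H^{*,q}(\pt)$ consists of the terms in degrees at most $q$ of the standard complex for group cohomology. This proves the first claim.

Integrally, the cofiber of the map of coefficient complexes is $K\simeq\prod_{i\ge1}\Z/2[-q-2i]$, and the mod $2$ cofiber is $K/2$. The obstruction to lifting lies in $H^p(X^{C_2};K)$. Multiplication by $2$ on $K$ is null, so this group injects into $H^p(X^{C_2};K/2)$.
\end{proof}

Assume now that $X$ is \textbf{equivariantly formal}, meaning that $H^*_{C_2}(X;\F)\to H^*(X)$ is onto. Then $H^*_{C_2}(X;\F)$ is free over $\F[\rho]$. Put
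\[
B(X)=H^*_{C_2}(X;\F)/(\rho+1).
\]
Let $D_p$ be the image of $H^p_{C_2}(X;\F)$, which maps injectively. The localization theorem identifies $B(X)$ with $H^*(X^{C_2})$, and we let $N^f=H^{\ge f}(X^{C_2})$. Thus $B(X)$ is bifiltered, and $\overline{B(X)}=H^*(X)$. Write $Q(X)=\gr B(X)$.

The module $\cR B(X)$ vanishes in negative weights. By Lemma \ref{borel}, $B(X)^{p,q}$ is the image of $H^{p,q}(X;\uF)$ for $q\ge0$.

\begin{lem}\label{freebasis}
Homogeneous classes in $\Hbb(X;\uF)$ whose symbols form a basis of $Q(X)$ form an $\M_2$-basis.
\end{lem}

\begin{proof}
The classes define a map $\bigvee\Sigma^{-p_i,-q_i}H\uF\to F(X_+,H\uF)$. They give a basis of $H^*(X)$, so this is an underlying equivalence. They also give a basis of
\[
\rho^{-1}\cR B(X)\cong H^*(X^{C_2})[\tau,\rho^{\pm1}]\cong\rho^{-1}\Hbb(X;\uF),
\]
so it is an equivalence on geometric fixed points.
\end{proof}

The Bockstein $\beta$ of $\uZ\xrightarrow{2}\uZ\to\uF$ has bidegree $(1,0)$. In weight $q$ it corresponds to $\Sq^1+q\rho$ on Borel cohomology. So it acts on $\cR B(X)$ as a derivation, with $\beta\tau=\rho$ and $\beta\rho=0$. On $Q(X)=\gr_WH^*(X)$ it is the map induced by $\Sq^1$. We write $H_\beta$ for homology with respect to $\beta$.

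\begin{thm}\label{split}
Let $X$ be finite and equivariantly formal, with no odd torsion in $H^*(X;\Z)$. Suppose that $\dim H_\beta Q(X)\le\dim H^*(X;\Q)$. Then equality holds, and $H\uZ\wedge X_+$ is a wedge with one $\Sigma^{p,q}H\uZ$ for each basis element of $H_\beta Q(X)$ in bidegree $(p,q)$, and one $\Sigma^{p,q}H\uF$ for each basis element of $Q(X)/\ker\beta$ in bidegree $(p,q)$.
\end{thm}

\begin{proof}
\emph{Lifting cycles.} Filter $\cR B(X)$ by powers of $(\rho,\tau)$. The filtration is finite in each bidegree. Since $H_\beta\F[\rho,\tau]=\F[\tau^2]$, we get a $\tau^2$-linear spectral sequence
\[
E_1=H_\beta Q(X)\otimes\F[\tau^2]\ \Longrightarrow\ H_\beta\cR B(X).
\]
For large $q$, the weights $q$ and $q+1$ of $E_1$ together have dimension $\dim H_\beta Q(X)$.

For large $q$ and $p\le\dim X$, the target in bidegree $(p,q)$ is the second page of the Bockstein spectral sequence of $H^*_{C_2}(X;\Z(q))$ in degree $p$. Its dimension is at least the rank of $H^p_{C_2}(X;\Z(q))$. The ranks for $q$ and $q+1$ add up to $\dim H^p(X;\Q)$. By hypothesis, all these inequalities are therefore equalities.

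This has two consequences. First, our spectral sequence has no differentials in large weights, and hence none at all, since $\tau^2$ is injective on $E_1$. So every homogeneous cycle of $Q(X)$ is the symbol of a cycle of $\cR B(X)$. Second, in degrees at most $\dim X$, every cycle for $\Sq^1+q\rho$ is the reduction of a class in $H^*_{C_2}(X;\Z(q))$.

Choose a homogeneous basis of $Q(X)$ of the form $\bar u_i,\beta\bar u_i,\bar a_j$, with $\beta\bar a_j=0$. Lift $\bar u_i$ to $u_i\in H^{p_i,q_i}(X;\uF)$. By the above and Lemma \ref{borel}, $\bar a_j$ is the symbol of the reduction of some $a_j\in H^{p_j,q_j}(X;\uZ)$.

\emph{Adjusting at odd primes.} Let $L=H^*(X;\Z)/\text{torsion}$. The underlying classes of the $a_j$ form a basis of the $\Sq^1$-homology of $H^*(X)$, and their number is the rank of $L$. Hence they form a basis of $L/2$. The involution acts on $a_j$ by $(-1)^{q_j}$. So the sum $L^+\oplus L^-$ of the two eigenlattices has odd index in $L$. It also contains $2L$, and thus equals $L$.

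Since $GL_m(\Z)\to GL_m(\F)$ is onto, there are $l_j$, each in the same degree and eigenlattice as $a_j$, such that the elements $a_j+2l_j$ form a basis of $L$. Add to $a_j$ the transfer of a class representing $l_j$. This changes its image in $L$ by $2l_j$. It does not change its mod $2$ Borel class, because by formality every mod $2$ transfer is the transfer of a restriction, which is zero. So we may assume that the $a_j$ form a basis of $L$.

\emph{The equivalence.} The classes $a_j$ and $u_i$ define a map of finite $H\uZ$-modules
\[
H\uZ\wedge X_+\to\bigvee_j\Sigma^{p_j,q_j}H\uZ\ \vee\ \bigvee_i\Sigma^{p_i,q_i}H\uF .
\]
Let $E$ be the dual of its cofiber. By Lemma \ref{freebasis}, the classes $a_j,u_i,\beta u_i$ form an $\M_2$-basis. This says that $E/2\simeq0$, so $2$ is invertible on $E$. The map is an underlying equivalence after inverting $2$, because there is no odd torsion. So $E$ is non-equivariantly contractible. Finally, on the homotopy of an $H\uZ$-module, $2$ is restriction followed by transfer, and this is zero for $E$. Hence $E\simeq0$.
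\end{proof}

\subsection{Worked Example}
For $X=\Gr_1(\R^{3,1})$ we have $B(X)=\F[t]/(t^2(t+1))$. Degree is polynomial degree, and order is the lesser of the orders of vanishing at $0$ and $1$. The elements $1,t,t(t+1)$ form an adapted basis, in bidegrees $(0,0),(1,1),(2,1)$. The Bockstein takes the second symbol to the third. Thus $H\uZ\wedge X_+\simeq H\uZ\vee\Sigma^{1,1}H\uF$.

\section{A theorem on orders of vanishing}\label{vanishing}

This section and the next are purely algebraic. Fix $b$, and with it the sequence $z_j$. We allow any $n\ge0$, called the \textbf{level}, and any $d_c\ge0$. Let $Z_n\subseteq\F^n$ be the set of rearrangements of $(z_1,\dots,z_n)$, and put
\[
\omega_n=\min(\lfloor n/2\rfloor,b)=\#\{j\le n:z_j\ne z_n\}.
\]
Call the level \textbf{tied} if $n=2\omega_n$. If it is not tied, then $\omega_{n-1}=\omega_n$.

Give the variables $t_1,\dots,t_n$ colors $c(i)$, using color $c$ exactly $d_c$ times. Let $R_\bd$ be the ring of polynomials over $\F$ that are symmetric in the variables of each color, and let $A_n$ be the subring of fully symmetric polynomials. We bifilter these rings and their ideals by degree and by the least order of vanishing at a point of $Z_n$.

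We will use \textbf{interpolation}: given Taylor series at the points of $Z_n$, compatible with the color-preserving permutations, some element of $R_\bd$ agrees with them to any prescribed order. To see this, take one point $\zeta$ in each orbit, truncate its series, multiply by $\prod_i(t_i+\zeta_i+1)^{2^a}$ with $a$ large, and sum over cosets of the stabilizer.

Define $v_0=1,v_1,\dots,v_n\in A_n$ by
\[
\prod_{i=1}^n(T+t_i)=\sum_{j=0}^nv_j\,(T+z_{j+1})\cdots(T+z_n).
\]
The top-degree part of $v_j$ is the elementary symmetric polynomial $e_j$, and $v_n=\prod(t_i+z_n)$. Setting $t_n=z_n$ kills $v_n$, and takes the other $v_j$ to their namesakes at level $n-1$.

\begin{lem}\label{base}
The monomials in $v_1,\dots,v_n$ form an adapted basis of $A_n$, with $v_j$ in bidegree $(j,\omega_j)$.
\end{lem}

\begin{proof}
The degree filtration is clear. The element $v_j$ is the divided difference of $\prod(T+t_i)$ at $z_j,\dots,z_n$. So it is a combination of coefficients of $(T+\epsilon)^m$ in this product, where $\epsilon\in\F$ and $m<\#\{j\le l\le n:z_l=\epsilon\}$. Such a coefficient has order at least $1+\#\{l<j:z_l=\epsilon\}$. If $\epsilon=z_j$, this is $j-\omega_j$. Otherwise $j<2b$, and it is $1+\omega_j\ge j-\omega_j$.

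By interpolation, the associated graded of $A_n$ for order is the ring of invariants of $S_{n-\omega_n}\times S_{\omega_n}$. This is polynomial on generators of degrees $1,\dots,n-\omega_n$ and $1,\dots,\omega_n$, which are the numbers $j-\omega_j$. So the monomials of predicted order at least $f$ span a subspace of $N^f$ of the same finite codimension.
\end{proof}

We regard $A_{n-1}$ as the subring $\F[v_1,\dots,v_{n-1}]$ of $A_n$. By the lemma, this respects both filtrations.

\begin{defn}
A \textbf{twist} $\phi$ assigns to each color a polynomial
\[
\phi_c=(T+z_n)^{m_c}(T+z_n+1)^{m'_c}.
\]
Put $k_c=m_c+m'_c$ and $\delta_c=m_c-m'_c$. The twist is \textbf{admissible} if the $\delta_c$ differ from each other by at most $1$. A color is \textbf{lowest} if it minimizes $\delta_c$. To \textbf{raise} $c$ is to multiply $\phi_c$ by $T+z_n$; call the new twist $\phi^c$. Finally, let
\[
I(\bd,\phi)=\prod_i\phi_{c(i)}(t_i)\cdot R_\bd .
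\]
\end{defn}

Raising a lowest color preserves admissibility. On passing to level $n-1$ we keep the polynomials $\phi_c$. If $z_{n-1}\ne z_n$, this exchanges $m_c$ with $m'_c$, and the twist is still admissible.

Suppose $d_c>0$, and number the variables so that $c(n)=c$. Let $\bd-c$ denote $\bd$ with $d_c$ lowered by one. Dividing by $\phi_c(t_n)$ and setting $t_n=z_n$ gives an exact sequence
\begin{equation}\label{seq}
0\to I(\bd,\phi^c)\to I(\bd,\phi)\xrightarrow{\ \pi\ }I(\bd-c,\phi)\to0 .
\end{equation}

\begin{lem}\label{quot}
We have $\pi(D_{p+k_c})=D_p$ and $\pi(N^{f+m_c})=N^f$. So the last term of \eqref{seq} carries the quotient filtrations, up to a shift of bidegree by $(k_c,m'_c)$.
\end{lem}

\begin{proof}
The claim about degree and the inclusion $\pi(N^{f+m_c})\subseteq N^f$ are clear. Let $\Pi=\prod\phi_{c(i)}(t_i)$ and $\varepsilon=\prod_{c(i)=c}(t_i+z_n)$, and suppose $\pi(\Pi g)\in N^f$. At each $\zeta\in Z_n$, write the Taylor series of $g$ as $g_1+g_2$. Here $g_2$ collects the monomials divisible by every $t_i+z_n$ with $c(i)=c$ and $\zeta_i=z_n$. Up to symmetry, each monomial of $g_1$ survives on setting $t_n=z_n$. Hence $\Pi g_1$ has order at least $f+m_c$. Interpolate the series $g_2/\varepsilon$ by $g_3\in R_\bd$. Then $\Pi(g-\varepsilon g_3)$ lies in $N^{f+m_c}$ and has the same image as $\Pi g$.
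\end{proof}

\begin{thm}\label{freeness}
Let $\phi$ be admissible.
\begin{enumerate}
\item If $c$ is lowest, then \eqref{seq} is strict.
\item The module $\gr I(\bd,\phi)$ is free over $\gr A_n=\F[v_1,\dots,v_n]$.
\item If $n\ge2b$, then $\gr R_\bd/(v_1,\dots,v_n)$ has series $\cP$.
\end{enumerate}
\end{thm}

We argue by induction on the level, the case $n=0$ being trivial. List the colors by weakly increasing $\delta_c$, and raise them in turn, repeating the list forever. Each color is lowest when its turn comes. We obtain the \textbf{standard chain}
\[
I(\bd,\phi)=I_0\supseteq I_1\supseteq I_2\supseteq\cdots,\qquad I_{s+r}=v_nI_s .
\]
By Lemma \ref{quot}, each nonzero $I_s/I_{s+1}$ is a shift of an ideal with admissible twist at level $n-1$. The main step is a lifting lemma.

\begin{lem}\label{generic}
Assume parts \textup{(1)} and \textup{(2)} below level $n$. Let $\phi$ be admissible, let $c$ be lowest, and put $I=I(\bd,\phi)$ and $C=I(\bd-c,\phi)$. For every homogeneous $g\in\cR C$ and every $a\ge1$, there is a homogeneous $\Phi\in\cR A_{n-1}$ with nonzero symbol such that $\Phi g$ lifts to $\cR(I/v_n^aI)$.
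\end{lem}

\begin{proof}
Substituting $t_i+1$ for $t_i$ if necessary, assume $z_n=0$. Write $\widehat{t}_i$ for the list of variables with $t_i$ omitted.

\emph{The level is not tied.} Let $g$ have order at least $f$, and take $\Phi=(t_1\cdots t_{n-1})^{a'}$ with $a'>f+m_c$. Its order is $f_0=a'(n-1-\omega_n)$. Since $\omega_{n-1}=\omega_n$, its symbol is $v_{n-1}^{a'}$ (or $1$, if $n=1$). Put
\[
G=\sum_{c(i)=c}\phi_c(t_i)\,(\Phi g)(\widehat t_i)\in I.
\]
Only the term $i=n$ survives $\pi$, so $\pi G=\Phi g$, and $G$ has the required degree. Consider the $i$th term at $\zeta\in Z_n$. If $\zeta_i=0$, the other coordinates form a point of $Z_{n-1}$, and the order is at least $m_c+f_0+f$. If $\zeta_i=1$, they contain one more zero, and the order is at least $f_0+a'$. So $G$ has the required order.

\emph{The level is tied.} Now $n=2\omega$ and $z_{n-1}=1$. Take the standard chain $C=C_0\supseteq\dots\supseteq C_r=v_{n-1}C$ at level $n-1$. Each of its nontrivial steps has the form
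\[
\pi':C_s=I(\bd-c,\psi)\to I(\bd-c-c',\psi),
\]
where every $\phi_{c''}$ divides $\psi_{c''}$, and $\psi_{c'}=\phi_{c'}$. Choose elements of the target whose symbols form a basis over $\gr A_{n-2}$. Let $\gamma$ be one of them, of order $f$. For $a'$ large, put
\[
\Psi=\prod_{l\le n-2}t_l^{a}(t_l+1)^{a'},\qquad
G=\sum\phi_c(t_i)\phi_{c'}(t_j)\,(\Psi\gamma)(\widehat t_i,\widehat t_j)\in I .
\]
The sum is over pairs $i\ne j$ of colors $c$ and $c'$, taken unordered if $c=c'$. The polynomial $\Psi$ has order $f_0=(a+a')(\omega-1)$ and nonzero symbol $v_{n-2}^{a+a'}$. We have $\pi G\in C_s$ and $\pi'\pi G=\Psi\gamma$.

Put $f^*=m_c+m'_{c'}+f_0+f$. We claim that $G\in N^{f^*}I+v_n^aI$. At $\zeta\in Z_n$, sort the terms by the value of $(\zeta_i,\zeta_j)$.
\begin{itemize}
\item For $(0,1)$, the order is at least $f^*$.
\item For $(1,0)$, it is at least $m'_c+m_{c'}+f_0+f$. This is at least $f^*$ because $\delta_c\le\delta_{c'}$.
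\item For $(0,0)$, the factor $\Psi$ has order $f_0+a'-a$, which exceeds $f^*$ for large $a'$.
\item For $(1,1)$, the term is divisible by $v_n^a\prod_l\phi_{c(l)}(t_l)$ as a power series at $\zeta$.
\end{itemize}
Interpolation removes the sum of the terms of the last kind, which proves the claim.

So $G$ defines an element of $\cR(I/v_n^aI)$, whose image in $\cR C$ lies in $\cR C_s$ and maps to $\Psi\gamma$ in its correct bidegree. Let $s$ and $\gamma$ vary. By part (1) at level $n-1$, the modules $\gr C_s/\gr C_{s+1}$ filter $\gr C/v_{n-1}$. Hence the symbols of the elements $\pi G$ are linearly independent over $\gr A_{n-2}$ in $\gr C/v_{n-1}$, and their number is its rank.

By part (2), $\cR C$ is free over $\cR A_{n-1}$ of this same rank. Express the elements $\pi G$ in a homogeneous basis, and let $\Phi$ be the determinant. Its symbol is nonzero, even modulo $v_{n-1}$. By Cramer's rule, $\Phi\cdot\cR C$ lies in the span of the $\pi G$, so all of it lifts.
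\end{proof}

\begin{proof}[Proof of Theorem \ref{freeness}]
Take a standard chain beginning with $c$, and fix $s'$. We show by downward induction on $s<s'$ that
\[
0\to I_{s+1}/I_{s'}\to I_s/I_{s'}\to I_s/I_{s+1}\to0
\]
is strict. By the two induction hypotheses, $\gr(I_{s+1}/I_{s'})$ is an iterated extension of free $\gr A_{n-1}$-modules. So every nonzero symbol acts injectively on it. Now apply Lemma \ref{generic} to $I_s$, with $a$ so large that $v_n^aI_s\subseteq I_{s'}$, and then Lemma \ref{cancel}.

Given $f$, we have $I_{s'}\subseteq N^f$ for large $s'$, since $v_n$ has positive order. An element of $D_p\cap N^f$ in $I_0/I_{s'}$ is then represented by an element of $D_p\cap N^f$ in $I_0$. This proves (1).

The polynomial $v_n$ has the same order at every point of $Z_n$. So multiplication by it identifies $I_0$ with $I_r$, up to a shift of bidegree. By (1), $v_n$ is therefore injective on $\gr I_0$, and the cokernel is filtered by the modules $\gr(I_s/I_{s+1})$ with $s<r$. These are free over $\F[v_1,\dots,v_{n-1}]$, which proves (2).

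For (3), iterate this filtration down to level $0$. Choosing the subquotient of color $w_j$ at level $j$ produces one generator for each word $w$. At level $n$ we use the list $1,\dots,r$. When $w_j$ is chosen, rotate the list so that it begins with $w_j$; it is then weakly increasing for the current $\delta$. Use this list at level $j-1$ if $z_{j-1}=z_j$, and its reverse otherwise. With these choices, the colors raised at level $j$ before $w_j$ is reached form the set $J_j$.

At level $i$, the twist of the color $w_i$ is therefore the product of the $T+z_j$ over those $j>i$ with $w_i\in J_j$. Adding the shifts of Lemma \ref{quot} gives $(p(w),q(w))$.
\end{proof}

\section{The Bockstein}\label{bockstein}

Let $I=I(\bd,\phi)$ with $\phi$ admissible. The space $\overline I$ has a basis of orbit sums $[\lambda]$ of the monomials $t^\lambda$ with $\lambda_i\ge k_{c(i)}$. We identify exponent vectors that differ by a color-preserving permutation. Let $\Sq^1=\sum t_i^2\partial_i$ act on $\overline I$.

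This operator preserves the weight filtration. Indeed, $f+\sum t_i(t_i+1)\partial_i$ preserves $I$ and has top-degree part $\Sq^1$. It takes $N^f$ into $N^{f+1}$, since at each point of $Z_n$ the lowest-order part of $\sum t_i(t_i+1)\partial_i$ is the Euler operator. So $\Sq^1$ induces a differential $\beta$ on $\gr I$. For a lowest color, $\gr$ of \eqref{seq} is a short exact sequence of complexes.

\begin{defn}
Call $\lambda$ \textbf{paired} if all its entries are even and, within each color $c$, every value greater than $k_c$ occurs an even number of times. Put $\tilde\lambda_i=\lambda_i-2m'_{c(i)}$, so that $\tilde\lambda_i\ge\delta_{c(i)}$. Let $\sigma(\lambda)$ be the sum of the $n-2\omega_n$ smallest $\tilde\lambda_i$, and let
\[
\wt(\lambda)=\tfrac12\bigl(|\lambda|-\sigma(\lambda)\bigr).
\]
\end{defn}

\begin{prop}\label{paired}
For paired $\lambda$, the cycle $[\lambda]$ lies in $W_{\wt(\lambda)}\overline I$. The symbols of these cycles form a basis of $H_\beta\gr I$.
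\end{prop}

We first establish two lemmas. In both we may assume $z_n=0$.

\begin{lem}\label{lift}
If $\lambda$ is paired, then $[\lambda]\in W_{\wt(\lambda)}\overline I$. If moreover $\lambda_n>k_{c(n)}$, the same holds after lowering $\lambda_n$ by one, with the same weight.
\end{lem}

\begin{proof}
Let $\mu$ be the $\max(1,n-2\omega_n)$-th smallest $\tilde\lambda_i$, and put $\gamma_i=\min(\tilde\lambda_i,\mu)$. Then $\sum\gamma_i=\sigma(\lambda)+2\omega_n\mu$. Consider
\[
g=\prod_it_i^{(\lambda_i+\gamma_i)/2}(t_i+1)^{(\lambda_i-\gamma_i)/2}.
\]
The exponent of $t_i+1$ is at least $m'_{c(i)}$, because $\gamma_i\le\tilde\lambda_i$. By admissibility $\gamma_i\ge\delta_{c(i)}-1$. So the even number $\tilde\lambda_i+\gamma_i$ is at least $2\delta_{c(i)}$, which says that the exponent of $t_i$ is at least $m_{c(i)}$. The order of $g$ at $\zeta\in Z_n$ is
\[
\tfrac12\Bigl(|\lambda|+\sum_i\gamma_i\Bigr)-\sum_{\zeta_i=1}\gamma_i\ \ge\ \tfrac12\bigl(|\lambda|+\sigma(\lambda)\bigr).
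\]
Each factor of $g$ depends only on $c(i)$ and $\lambda_i$. So the orbit sum of $g$ lies in $I$ and has top-degree part $[\lambda]$.

If $\lambda_n>k_{c(n)}$, we can remove a factor $t_n$ or $t_n+1$ from $g$ and keep divisibility by $\phi_{c(n)}(t_n)$. This lowers the degree by one and the order by at most one. The new exponent is the only odd one, so the orbit sum again has the right top-degree part.
\end{proof}

\begin{lem}\label{weights}
Let $c$ be lowest, let $\lambda'$ be paired for $(\bd-c,\phi)$, and let $k$ be whichever of $k_c,k_c+1$ is even. Append the entry $k$ in color $c$ to get $\lambda=(\lambda',k)$. Then $\wt(\lambda)=\wt(\lambda')+m'_c$.
\end{lem}

\begin{proof}
Put $\epsilon=k-2m'_c$, the even one of $\delta_c,\delta_c+1$. We must show that $\sigma(\lambda)=\sigma(\lambda')+\epsilon$.

Suppose the level is not tied. All $\tilde\lambda_i$ are even and at least $\delta_c$, so $\tilde\lambda_n=\epsilon$ is the smallest. The sum $\sigma(\lambda')$ has one term fewer than $\sigma(\lambda)$, and $z_{n-1}=z_n$ whenever it is nonempty. The claim follows.

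Suppose the level is tied. Then $\sigma(\lambda)=0$, while $\sigma(\lambda')=\min_i(\lambda'_i-2m_{c(i)})$. These numbers are even and at least $-\delta_c-1$, so they are at least $-\epsilon$. Since $n-1$ is odd, some color $c'$ has an odd number of entries in $\lambda'$. As $\lambda'$ is paired, one of these entries equals $k_{c'}$. So $\delta_{c'}$ is even, hence equal to $\epsilon$, and this entry attains $-\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{paired}]
We induct on $n$. Discard the colors with $d_c=0$. For fixed $\bd$, we prove the claim in degree $p$ by lexicographic induction on the pair
\[
\Bigl(p-\sum d_ck_c,\ \ \#\{c:k_c\text{ odd}\}\Bigr).
\]
There is nothing to prove when the first entry is negative. Choose a lowest color $c$, write \eqref{seq} as $0\to I^+\to I\to C\to0$, and consider the long exact sequence for $H_\beta\gr$. Raising $c$ does not change the function $\wt$.

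\emph{$k_c$ even.} The paired vectors for $I$ are those for $I^+$, together with the vectors $(\lambda',k_c)$ with $\lambda'$ paired for $C$. By Lemmas \ref{lift} and \ref{weights}, the symbols of the latter map to a basis of $H_\beta\gr C$. So the long exact sequence breaks into short ones, and the claim follows.

\emph{$k_c$ odd and $d_c$ even.} There are no paired vectors for $C$, and $I$ and $I^+$ have the same ones. So $H_\beta\gr I^+\to H_\beta\gr I$ is an isomorphism, as required.

\emph{$k_c$ and $d_c$ odd.} There are no paired vectors for $I$. Those for $I^+$ are the vectors $(\lambda',k_c+1)$ with $\lambda'$ paired for $C$. By the two lemmas, $[\lambda',k_c]$ is a lift of $[\lambda']$ of the correct weight. Also
\[
\Sq^1[\lambda',k_c]=[\lambda',k_c+1],
\]
because $k_c+1$ occurs an odd number of times in color $c$ on the right. The induction hypothesis applies to $I^+$ in degrees $p$ and $p+1$. So the connecting maps into these two degrees are isomorphisms, and $H_\beta\gr I$ vanishes in degree $p$.
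\end{proof}

From now on $n\ge2b$, all $d_c$ are positive, and $M=\gr R_\bd$.

\begin{lem}\label{descent}
The ring $H_\beta M$ is free over $\F[v_2^2,v_4^2,\dots,v_{2h}^2]$, on generators with series $\cD$.
\end{lem}

\begin{proof}
By Proposition \ref{paired}, every class in $H_\beta M$ is the symbol of a true cycle. So the spectral sequence of the weight filtration collapses. Thus $H_\beta M$ is the associated graded of the $\Sq^1$-homology $\mathcal H$ of $\overline{R_\bd}$, and the paired $[\lambda]$ are a basis of $\mathcal H$ compatible with weight.

Group the variables of each color in pairs, with at most one left over, and let $u_1,\dots,u_h$ be the products of the pairs. Let $\kappa:R_\bd\to R_\bh$ retain only the monomials in the $u_j$. This is a ring map: the $2$-group of swaps within pairs acts on the factorizations of such a monomial, and only the fixed ones count mod $2$. It sends $e_{2i}$ to $e_i(u)$.

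The map $g\mapsto g^2$ is a ring map from $R_\bd$ onto $\mathcal H$, and it has the same kernel as $\kappa$. Indeed $[\mu]^2=[2\mu]$. If $2\mu$ is not paired, some positive value occurs an odd number of times in a color, and lowering one occurrence exhibits $[2\mu]$ as a boundary.

Therefore $\mathcal H\cong R_\bh$, with $e_{2i}^2$ corresponding to $e_i(u)$. The orbit sum of $u^\nu$ has degree $4|\nu|$. By the formula for $\wt$, its weight is twice the sum of the $b$ largest entries of $\nu$, padded with zeros if necessary.

Let $G(\bh,j)$ be the associated graded, for this weight, of the ideal of $R_\bh$ generated by the product of the variables of colors greater than $j$. Multiplication by $e_h(u)$ adds $1$ to every exponent and adds $2\min(h,b)$ to every weight, so it is injective on $G(\bh,j)$. Filter the cokernel by increasing the lower bounds on exponents by one, a color at a time, in the order $j,j-1,\dots,1,r,\dots,j+1$. Deleting a zero exponent does not change weight. So the subquotient for color $c$ is $G(\bh-c,c)$ if $c\le j$, and is $G(\bh-c,c)$ shifted by $(4h,2\min(h,b))$ if $c>j$. These identifications respect $e_1,\dots,e_{h-1}$.

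By induction on $h$, the module $G(\bh,j)$ is free over $\F[e_1,\dots,e_h]$. It has one generator for each word $w$ of content $\bh$, and each descent $i$ of $w_1\dots w_hj$ contributes $(4i,2\min(i,b))$ to the bidegree. Take $j=r$.
\end{proof}

\begin{thm}\label{bound}
The series of $H_\beta\bigl(M/(v_1,\dots,v_n)\bigr)$ is at most $\cF$, coefficient by coefficient.
\end{thm}

\begin{proof}
The Wu formula gives $\beta v_j=v_1v_j+(j+1)v_{j+1}$, with $v_{n+1}=0$; note that $\omega_1=0$ and that $\omega_{j+1}=\omega_j$ for even $j$. In particular $v_1m\mapsto v_nm$ is an isomorphism of complexes $v_1M\to v_nM$, up to a shift. Also $v_nM=\gr I(\bd,\phi)$, with every $\phi_c=T$.

Let $M'=M/v_1M$. If some $d_c$ is odd, this twist has no paired vectors, and so $H_\beta M'=H_\beta M$. If all $d_c$ are even, Proposition \ref{paired} gives $H_\beta(v_nM)=v_n^2H_\beta M$, and so $H_\beta(v_1M)=v_1v_nH_\beta M$. Since $\beta v_n=v_1v_n$, we then get
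\[
H_\beta M'=H_\beta M\oplus v_nH_\beta M .
\]

Let $\Theta$ be the list $v_2^2,v_4^2,\dots,v_{2\ell}^2$, followed by $v_n$ if $n$ is even. These act as cycles on $M'$, and they form a regular sequence by Theorem \ref{freeness}. By Lemma \ref{descent} and the last paragraph, $H_\beta M'$ is free over the polynomial ring on the first $h$ members of $\Theta$, on generators with series $\cD$. So the quotient of $M'$ by these $h$ members has homology with series $\cD$.

Dividing a complex by a regular cycle of bidegree $(p,q)$ multiplies the series of its homology by at most $1+x^{p-1}y^q$, by the long exact sequence. The remaining members of $\Theta$ supply exactly the remaining factors of $\cF$. Thus $H_\beta(M'/(\Theta))$ has series at most $\cF$.

Finally, $M'/(\Theta)$ is free over
\[
\Lambda=\bigotimes_{i=1}^{\ell}\F[v_{2i},v_{2i+1}]/(v_{2i}^2),\qquad \beta v_{2i}=v_{2i+1}.
\]
Filter it by powers of the augmentation ideal of $\Lambda$. The subquotients are the complexes $M/(v_1,\dots,v_n)\otimes\Lambda_s$, where $\Lambda_s$ is spanned by the monomials of length $s$. For $s>0$ the complex $\Lambda_s$ is acyclic. The filtration is finite in each bidegree, so $M'/(\Theta)\to M/(v_1,\dots,v_n)$ is an isomorphism on homology.
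\end{proof}

\section{Flag manifolds $\Fl_\bd(\R^{n,b})$}\label{flags}

We can now assemble the pieces. Let $X=\Fl_\bd(\R^{n,b})$ with $n\ge2b$.

\begin{lem}\label{identify}
The space $X$ is equivariantly formal, and $Q(X)\cong\gr R_\bd/(v_1,\dots,v_n)$ compatibly with $\beta$.
\end{lem}

\begin{proof}
The Borel construction of $X$ is a flag bundle over $BC_2$. By the standard presentation of the cohomology of such a bundle \cite{Bor}, $X$ is equivariantly formal, and $H^*_{C_2}(X;\F)$ is the quotient of $R_\bd[\rho]$ by the relation
\[
\prod_i(T+t_i)=T^{n-b}(T+\rho)^b .
\]
Here the $t_i$ of color $c$ are the Stiefel--Whitney roots of the $c$th tautological bundle. Setting $\rho=1$ gives $B(X)=R_\bd/(v_1,\dots,v_n)$, with the quotient degree filtration.

A fixed flag splits into trivial and sign parts. So the components of $X^{C_2}$ are products of two flag manifolds, indexed by the orbits of color-preserving permutations on $Z_n$. On the component of $\zeta$, the root $t_i$ restricts to $\zeta_i$ plus an ordinary Stiefel--Whitney root. Restriction thus sends each homogeneous part of the Taylor series at $\zeta$ to the corresponding characteristic class. Every class on the component arises in this way. By interpolation, $N^fR_\bd$ maps onto $H^{\ge f}(X^{C_2})$.

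So $B(X)$ has both quotient filtrations. By Theorem \ref{freeness}, $R_\bd$ has an adapted basis of elements $g_wv^\alpha$, and those with $\alpha\ne0$ span the ideal $(v_1,\dots,v_n)$. This identifies $Q(X)$. On both sides $\beta$ is induced by $\Sq^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{identify} and Theorem \ref{freeness}, $Q(X)$ has series $\cP$. By Theorems \ref{bound} and \ref{classical},
\[
\dim H_\beta Q(X)\le\cF(1,1)=2^{\lfloor n/2\rfloor-h}\frac{h!}{h_1!\cdots h_r!}=\dim H^*(X;\Q).
\]
So Theorem \ref{split} applies, and equality holds. Hence $H_\beta Q(X)$ has series exactly $\cF$. Since $\beta$ has bidegree $(1,0)$, the quotient $Q(X)/\ker\beta$ has series $(\cP-\cF)/(1+x)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{maincor} and \ref{hooks}]
For the first, take $H\uZ$-module maps from the splitting to the Eilenberg--MacLane spectrum of the coefficients. We use that $H\uF=H\uZ/2$, whose dual is $\Sigma^{-1,0}H\uF$.

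For the second, $r=2$ and the product over $i$ in $\cF$ is empty. At a descent $i$ of a word of content $\bh$, let $\alpha$ and $\gamma$ count the $2$s and $1$s among the first $i$ letters. The pairs $(\alpha-1,\gamma)$ are the Frobenius coordinates of a diagram in an $h_1$-by-$h_2$ box. This is a bijection between words and diagrams, and $i=\alpha+\gamma$ is the corresponding hook length.
\end{proof}

\subsection{Comment}
When $b=1$, the weight in Corollary \ref{hooks} is twice the number of diagonal boxes of $\nu$. This is the trace statistic of \cite{Hog1}, now applied to the halved diagram.

\section{Burnside coefficients}\label{burnside}

Theorem \ref{main} covers every cohomological Mackey functor. One might hope for a similar splitting over the Burnside functor $\uA$, which would cover all Mackey functors. Already for projective spaces, no finite list of finite building blocks suffices.

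For an abelian group $G$, let $\langle G\rangle$ be the Mackey functor with value $G$ on the fixed orbit and $0$ on the free orbit. Then $H^{p,q}(X;\langle G\rangle)=H^{p-q}(X^{C_2};G)$.

\begin{prop}
Let $X=\Gr_1(\R^{2m+1,m})$ with $m\ge1$, based at a line with trivial action. In any splitting of the $H\uA$-module $H\uA\wedge X$ into two summands, one summand carries all $2m$ generators of $\tilde H^{\bullet,\bullet}(X;\uF)$.
\end{prop}

\begin{proof}
We have $B(X)=\F[t]/(t^{m+1}(t+1)^m)$. Put $u=t(t+1)$. The reduced generators are $tu^{f-1}$ and $u^f$ for $1\le f\le m$, in bidegrees $(2f-1,f)$ and $(2f,f)$. An idempotent of $H\uA\wedge X$ acts on reduced cohomology naturally in the coefficients, and commutes with Bocksteins. The bidegrees of the generators are distinct, so it multiplies the symbol of each generator $g$ by some $\epsilon(g)\in\F$. From $\beta(tu^{f-1})=u^f$ we get $\epsilon(tu^{f-1})=\epsilon(u^f)$.

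Now $H^*(X^{C_2})=\F[\alpha]/(\alpha^{m+1})\times\F[\gamma]/(\gamma^m)$. The map $\uF\to\langle\F\rangle$ takes each class to its lowest-order term. So $u^f\mapsto(\alpha^f,\gamma^f)$ and $tu^f\mapsto(0,\gamma^f)$. The idempotent multiplies the first image by $\epsilon(u^f)$, and multiplies the second by $\epsilon(tu^f)$ modulo the first. It commutes with the Bockstein of $\langle\Z\rangle\to\langle\F\rangle$, which is $\Sq^1$ on $X^{C_2}$.

For odd $f$ this gives $\epsilon(u^f)=\epsilon(u^{f+1})$ when $f<m$, and $\epsilon(tu^f)=\epsilon(tu^{f+1})$ when $f+1<m$. These equalities link all the generators, so $\epsilon$ is constant.
\end{proof}

\subsection{Remark}
We do not determine the groups $H^{p,q}(X;\uA)$ for a general flag manifold $X$, but their torsion is killed by $4$. Use the long exact sequence of $0\to\uA\to\uZ\oplus\langle\Z\rangle\to\langle\F\rangle\to0$. The torsion in the cohomology of the middle term is killed by $2$, by Corollary \ref{maincor} and by Theorem \ref{classical} applied to the fixed set.

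\section{Complex Grassmannians}

Let $\C^{n,b}=\R^{n,b}\otimes\C$, with $n\ge2b$. Freeness for complex Grassmannians is due to Ferland and Lewis \cite{FL}. For completeness, we record what our criterion gives in this case.

\begin{thm}
There is an equivalence of $H\uZ$-modules
\[
H\uZ\wedge\Fl_\bd(\C^{n,b})_+\simeq\bigvee_{w\text{ of content }\bd}\Sigma^{2p(w),2q(w)}H\uZ .
\]
\end{thm}

\begin{proof}
The proof of Lemma \ref{identify} applies with Chern roots $t_i$ of degree $2$, and with $\rho^2$ in place of $\rho$. Both filtrations are doubled, so $Q$ has series $\cP(x^2,y^2)$. Hence $\beta=0$ on $Q$. The underlying integral cohomology is free of rank $\dim Q$, and Theorem \ref{split} applies.
\end{proof}

\end{document}
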